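\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\FR}{{\mathcal F}_{\R}}
\newcommand{\FC}{{\mathcal F}_{\C}}
\newcommand{\MA}{{\mathrm{MA}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Moser-Trudinger inequalities on real points]{Moser-Trudinger inequalities on the real points of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric on the anticanonical bundle of a real Fano manifold determines a measure on the complex points and another on the real points. The manifold is K-semistable precisely when the mass of the first is controlled by the Monge-Amp\`ere energy through a Moser-Trudinger inequality. Prompted by the Manin-Peyre conjecture, Berman proposed an analog for the real points and established it for the projective line. It is proved here that the real inequality holds, with the critical exponent, on every K-semistable real Fano manifold, and that its optimal constant exceeds the complex one by at most a number depending only on the dimension. Bounds for arithmetic heights normalized by complex volume therefore yield bounds for heights normalized by real volume. For projective space of any dimension, the sharp form of the real inequality is found.
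\end{abstract}

\maketitle

\section{Introduction}

In 1965, Lebedev and Milin \cite{LM} found a sharp bound for the integral of $e^{-u}$ over the unit circle in terms of the mean of $u$ and the Dirichlet energy of its harmonic extension. A companion inequality on the two-dimensional sphere is due to Moser \cite{Mos}, and in sharp form to Onofri \cite{Ono}. Both are conformally invariant, and both play a central part in the study of determinants of Laplacians \cite{OPS}. If the sphere is regarded as the set of complex points of the projective line, then the circle is its set of real points.

The complex inequality has a well-known extension to higher dimensions. A semipositive metric on the anticanonical bundle of a Fano manifold $X$, described by a potential $u$, determines a measure $e^{-2u}\nu$ on $X$ and has a Monge-Amp\`ere energy $E(u)$. (See Section~\ref{prelim} for definitions.) The inequality
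\begin{equation}\label{cMT}
\frac12\log\int_Xe^{-2u}\,d\nu\le -E(u)+C
\end{equation}
was proved by Ding and Tian \cite{DT} when $X$ has a K\"ahler-Einstein metric, and Li \cite{Li} showed that it holds for some $C$ if and only if $X$ is K-semistable. When $X$ is defined over $\Q$, the energy is, up to normalization, the arithmetic height of an integral model, so \eqref{cMT} says that the height is bounded among metrics of volume one. Andreasson and Berman \cite{AB} conjecture that among K-semistable arithmetic Fano varieties this bound is largest for projective space.

If $X$ is defined over $\R$, the metric also determines a measure $e^{-u}\sigma$ on the set $X_{\R}$ of real points. The mass of this measure is the archimedean factor in Peyre's constant \cite{Pey}, which conjecturally governs the number of rational points of bounded height. This led Berman \cite{Ber} to propose an analog of the height inequalities adapted to the real points. For a given $X$, such a bound amounts to the inequality
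\begin{equation}\label{rMT}
\log\int_{X_{\R}}e^{-u}\,d\sigma\le -E(u)+C.
\end{equation}
Berman established the real analog for the projective line, where \eqref{rMT} is a form of the Lebedev-Milin inequality. To our knowledge, the problem has remained open in higher dimensions. Uniform integrability of a sufficiently small power of $e^{-u}$ on the real points is known; see \cite{BJZ, DNS, Vu}. These results do not reach the exponent in \eqref{rMT}, which is the one that makes the inequality invariant under the real automorphisms of a K-semistable manifold.

Our main result, Theorem~\ref{main}, shows that \eqref{cMT} implies \eqref{rMT}, with a loss in the constant depending only on the dimension. Thus \eqref{rMT} holds on every K-semistable real Fano manifold. Corollary~\ref{height} gives the consequence for heights, and Corollary~\ref{coercive} shows that the stronger, coercive form of \eqref{cMT} also passes to the real points. In Theorem~\ref{sharp}, we obtain \eqref{rMT} with the best constant for projective space of every dimension. We do not prove that projective space has the largest real height bound among all K-semistable varieties; see Problem~\ref{prob1}.

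The left-hand side of \eqref{rMT} cannot be bounded by that of \eqref{cMT} plus a constant, even on the projective line (Example~\ref{scales}). The obstruction is that the measures may spread over many scales. In Section~\ref{almost}, we remove it by mixing the given potential with an almost maximizer of an auxiliary functional. The real measure of the mixture satisfies a concentration inequality with constants depending only on the dimension. In Section~\ref{compare}, we show that such measures do not degenerate when mapped to projective space by suitable finite morphisms of bounded degree, and deduce that for them the two volumes can be compared after all.

Several ingredients have precedents. The first step in Lemma~\ref{conc} is the monotonicity of the Ricci iteration \cite{BBEGZ, Rub}, and the second is an analytic version of the estimate of the alpha invariant of a K-semistable variety \cite{FO}. The use of sections adapted to a metric in Lemma~\ref{maps} is in the spirit of the partial $C^0$ estimate \cite{DS}, though no curvature bound is available here. Section~\ref{proj} is independent of Sections~\ref{almost}--\ref{real}. It approaches the energy through Gram determinants, as Widom \cite{Wid} did on the circle and Berman \cite{Ber10} did in the complex setting, and combines Knothe's method of transporting one variable at a time \cite{Kno} with the displacement convexity of logarithmic energy on the line (cf.~\cite{Blo}). Some open problems are collected in Section~\ref{problems}.

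\section{Preliminaries}\label{prelim}

A {\em real Fano manifold} is a smooth, geometrically connected projective variety over $\R$ whose anticanonical bundle $-K_X$ is ample. We write $X$ for the complex points, $n\ge1$ for the dimension, and $X_{\R}$ for the real points, and always assume that $X_{\R}\neq\emptyset$. Near each real point there are holomorphic coordinates in which $X_{\R}$ is $\R^n$; we call these {\em real coordinates}. Complex and real projective space are denoted by $\PP^n$ and $\RP^n$. We abbreviate plurisubharmonic to psh, exclude the function $-\infty$, and put $dd^c=(i/\pi)\partial\bar\partial$.

The {\em weight} of a metric on $-K_X$ in coordinates $z_1,\dots,z_n$ is the function $\phi$ for which $\partial/\partial z_1\wedge\cdots\wedge\partial/\partial z_n$ has length $e^{-\phi}$. Fix a smooth metric with weight $\phi_0$ such that $\omega=dd^c\phi_0$ is a K\"ahler form, and let $V=\int_X\omega^n=(-K_X)^n$. Multiplying Lebesgue measure in $\C^n$ by $e^{-2\phi_0}$ defines a measure $\nu$ on $X$. Multiplying Lebesgue measure in $\R^n$ by $e^{-\phi_0}$, in real coordinates, defines a measure $\sigma$ on $X_{\R}$. Proper algebraic subsets of $X$ are null for both measures.

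A function $u$ is {\em $\omega$-psh} if $\phi_0+u$ is psh in each chart, and $\cP$ denotes the class of bounded $\omega$-psh functions. If a section $s$ of $-kK_X$ is represented locally by the holomorphic function $h$, we put $|s|_u=|h|e^{-k(\phi_0+u)}$. When $s\neq0$, the function $k^{-1}\log|s|_0$ is $\omega$-psh.

The following standard facts can be found in \cite{GZ}. The $\omega$-psh functions with supremum zero form a compact subset of $L^1(\nu)$; in particular, their means are bounded. Each member of $\cP$ is a decreasing limit of smooth strictly $\omega$-psh functions. For $u\in\cP$, let $\omega_u=\omega+dd^cu$. Then $\MA(u)=V^{-1}\omega_u^n$ is a probability measure. The {\em Monge-Amp\`ere energy} is determined by $E(0)=0$ and
\begin{equation}\label{energy}
E(v)-E(u)=\frac{1}{(n+1)V}\sum_{j=0}^n\int_X(v-u)\,\omega_v^j\wedge\omega_u^{n-j}.
\end{equation}
It is increasing, concave, and continuous along decreasing sequences, and
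\begin{equation}\label{tangent}
E(v)\le E(u)+\int_X(v-u)\,\MA(u).
\end{equation}
Define
$$\FC(u)=E(u)+\frac12\log\int_Xe^{-2u}\,d\nu\quad{\text{and}}\quad \FR(u)=E(u)+\log\int_{X_{\R}}e^{-u}\,d\sigma.$$
Neither changes when a constant is added to $u$. As functions of the metric with weight $\phi_0+u$, both change by the same constant when $\phi_0$ is changed.

Let $h$ be psh near $x\in\C^n$ and let $M_h(r)$ be its maximum on the closed ball with center $x$ and radius $r$. Then $M_h(r)$ is convex in $\log r$, and its limiting slope as $r\to0$ is the {\em Lelong number} $\ell(h,x)$. Lelong numbers of $\omega$-psh functions are defined through $\phi_0+u$. By Siu's theorem \cite{Siu}, for $c>0$ the set where they are at least $c$ is a proper analytic, and hence algebraic, subset of $X$.

The {\em relative entropy} of probability measures is $H(\mu'|\mu)=\int\log(d\mu'/d\mu)\,d\mu'$. Pinsker's inequality states that $2|\mu'(A)-\mu(A)|^2\le H(\mu'|\mu)$ for each Borel set $A$.

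\section{Results from K\"ahler geometry and pluripotential theory}\label{known}

Here we state the published results on which the proof of Theorem~\ref{main} depends, and use them to fix some constants.

\begin{prop}\label{Li}
{\em (Li \cite{Li}.)} A Fano manifold is K-semistable if and only if $\FC$ is bounded above on $\cP$.
\end{prop}

The functional $-\FC$ is the Ding functional. The result is usually stated for smooth potentials, and extends to $\cP$ by decreasing approximation.

\begin{prop}\label{Vu}
{\em (Vu \cite{Vu}.)} If $\mu$ is a probability measure on $X_{\R}$ with bounded density with respect to $\sigma$, there is a continuous $u\in\cP$ with $\MA(u)=\mu$.
\end{prop}

This is a special case of the main theorem of \cite{Vu}, which provides a H\"older continuous solution for $L^p$ densities, $p>1$, on $C^3$ real submanifolds none of whose tangent spaces lies in a complex hyperplane.

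\begin{prop}\label{DNS}
{\em (Dinh, Nguy\^en, and Sibony \cite{DNS}.)} If ${\mathcal G}$ is an $L^1_{\rm loc}$-compact family of psh functions on a domain $U\subset\C^n$ and $K\subset U\cap\R^n$ is compact, there is an $\alpha>0$ such that $\sup_{h\in{\mathcal G}}\int_Ke^{-\alpha h}\,dx<\infty$.
\end{prop}

In \cite{DNS} this is proved for the Monge-Amp\`ere measure of any H\"older continuous psh function. For $\sum_j|{\mathrm{Im}}\,z_j|$, that measure is a multiple of Lebesgue measure in $\R^n$.

\begin{prop}\label{KMM}
{\em (Koll\'ar, Miyaoka, and Mori \cite{KMM}.)} Fano manifolds of dimension $n$ form a bounded family. In particular, only finitely many polynomials $m\mapsto\dim H^0(X,-mK_X)$ occur, and there is an $m_0=m_0(n)$ such that $-mK_X$ is very ample for all $m\ge m_0$.
\end{prop}

We need the following real form of Skoda's integrability theorem.

\begin{lem}\label{skoda}
There is an $\alpha=\alpha(n)>0$ with the following property. If psh functions $h_j$ converge in $L^1_{\rm loc}$ to a psh function $h$ near $x\in\R^n$, and $\ell(h,x)<\alpha$, then $\limsup_j\int_Ue^{-h_j}\,dx<\infty$ for some neighborhood $U$ of $x$ in $\R^n$.
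\end{lem}

\begin{proof}
Let ${\mathcal G}$ be the compact family of nonpositive psh functions on $\{|z|<e\}$ whose maximum on $\{|z|\le1\}$ is at least $-1$. Let $\alpha$ be given by Proposition~\ref{DNS} for ${\mathcal G}$ and the closed unit ball in $\R^n$. If $\ell(h,x)<\alpha$, there is a small $r>0$ with $M_h(er)-M_h(r)<\alpha$. By Hartogs' lemma, $M_{h_j}(r)\to M_h(r)$ and $M_{h_j}(er)\to M_h(er)$. Hence for large $j$ the function $(h_j(x+rz)-M_{h_j}(er))/\alpha$ belongs to ${\mathcal G}$, and the result follows.
\end{proof}

The Lelong numbers of an $\omega$-psh function are at most $m_0^{n-1}V$, as is seen by restricting it to the curve cut out by $n-1$ general members of $|-m_0K_X|$ through the point. By Proposition~\ref{KMM}, we can fix $\gamma=\gamma(n)\in(0,1/2]$ with $\gamma m_0^{n-1}V<\alpha$ for every $X$ of dimension $n$. Then for each $X$,
\begin{equation}\label{small}
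\sup\left\{\int_{X_{\R}}e^{-\gamma u}\,d\sigma: u\in\cP,\ \sup_Xu=0\right\}<\infty.
\end{equation}
Indeed, any sequence of such $u$ has an $L^1$-convergent subsequence, and Lemma~\ref{skoda} applies to the functions $\gamma(\phi_0+u)$ at each point of the compact set $X_{\R}$.

Let $\beta=\gamma/(n+1)$. The polynomials in Proposition~\ref{KMM} have degree $n$, so we can also fix $m=m(n)\ge m_0$ such that
\begin{equation}\label{choicem}
\dim H^0(X,-mK_X)>q^{n-1},\quad{\text{where }}q=\lceil 2mn/\beta\rceil,
\end{equation}
for every $X$ of dimension $n$. The numbers $\alpha$, $\beta$, $\gamma$, $m$, and $q$ keep these meanings through Section~\ref{real}.

\section{Almost maximizers and concentration}\label{almost}

Let $u\in\cP$ and $\ee>0$. We call a probability measure $\mu$ on $X_{\R}$ {\em $\ee$-concentrated with respect to $u$} if
\begin{equation}\label{defconc}
\mu\{\xi-u\le a-t\}\le 2\exp\bigl(-\beta t\,(\mu\{\xi-u\ge a\}-\ee)\bigr)
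\end{equation}
for all $\omega$-psh functions $\xi$, all $a\in\R$, and all $t>0$. In words, $\xi-u$ cannot take widely separated values on two sets of substantial measure.

\begin{lem}\label{conc}
Let $\rho\in\cP$ and $0<\ee\le1/2$. There is a $u\in\cP$ such that, with $v=\gamma u+(1-\gamma)\rho$, the probability measure proportional to $e^{-v}\sigma$ is $\ee$-concentrated with respect to $u$ and
\begin{equation}\label{gain}
\FR(\rho)\le\gamma E(u)+(1-\gamma)E(\rho)+\log\int_{X_{\R}}e^{-v}\,d\sigma+1.
\end{equation}
\end{lem}

\begin{proof}
For $u\in\cP$, let $I(u)$ be the mass of the measure $e^{-\gamma u-(1-\gamma)\rho}\sigma$, let $\mu_u$ be this measure divided by $I(u)$, and let
$$S(u)=\gamma E(u)+\log I(u).$$
Adding a constant to $u$ does not change $S(u)$. Since $\rho$ is bounded and $E(u)\le\sup_Xu$, it follows from \eqref{small} that $S^*=\sup_{\cP}S$ is finite.

Choose $u'\in\cP$ with $S(u')\ge S^*-2\ee^2$. By Proposition~\ref{Vu}, there is a $u\in\cP$ with $\MA(u)=\mu_{u'}$. We have
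$$H(\mu_{u'}|\mu_u)=\gamma\int(u-u')\,d\mu_{u'}+\log I(u)-\log I(u'),$$
and therefore
$$S(u)-S(u')=\gamma\left(E(u)-E(u')+\int_X(u'-u)\,\MA(u)\right)+H(\mu_{u'}|\mu_u).$$
The expression in parentheses is nonnegative, by \eqref{tangent}. Consequently,
\begin{equation}\label{near}
S(u)\ge S^*-2\ee^2\quad{\text{and}}\quad H(\MA(u)|\mu_u)\le2\ee^2.
\end{equation}
The first of these gives $S(\rho)\le S(u)+1$, which is \eqref{gain}.

To prove \eqref{defconc} for $\mu=\mu_u$, we may assume that $a=0$, by subtracting $a$ from $\xi$. Let $\xi'=\max\{\xi,u-t\}\in\cP$. The function $\xi'-u+t$ is nonnegative, and is at least $t$ where $\xi\ge u$. Keeping only its integral in the term $j=0$ of \eqref{energy}, and then using \eqref{near} and Pinsker's inequality, we obtain
$$E(\xi')-E(u)+t\ge\frac{t}{n+1}\MA(u)\{\xi\ge u\}\ge\frac{t}{n+1}\bigl(\mu\{\xi\ge u\}-\ee\bigr).$$
Moreover,
$$\frac{I(\xi')}{I(u)}=\int e^{-\gamma(\xi'-u)}\,d\mu\ge e^{\gamma t}\mu\{\xi-u\le-t\}.$$
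Combining the last two inequalities, we find that
$$\mu\{\xi-u\le-t\}\exp\bigl(\beta t\,(\mu\{\xi\ge u\}-\ee)\bigr)\le e^{S(\xi')-S(u)}\le e^{2\ee^2}\le2,$$
as required.
\end{proof}

\section{Comparison of real and complex volumes}\label{compare}

We begin by showing that without some hypothesis, the real volume is not controlled by the complex volume.

\begin{ex}\label{scales}
{\rm Let $X=\PP^1$ and $t>0$, and consider the metric whose weight in the affine coordinate is $\phi(z)=\max\{\log|z|,-t\}+\max\{\log|z|,0\}$. It is continuous and semipositive, and
$$\int_{\R}e^{-\phi}\,dx=2t+4,\quad{\text{while}}\quad\left(\int_{\C}e^{-2\phi}\,dx\,dy\right)^{1/2}=\sqrt{2\pi(t+1)}.$$
The ratio is unbounded as $t\to\infty$.\qed}
\end{ex}

Concentration excludes this behavior. The main step in proving so is the next lemma, in which both the manifold and its reference metric may vary with $j$.

\begin{lem}\label{maps}
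Let $X_j$, $j=1,2,\dots$, be real Fano manifolds of dimension $n$. Let $\mu_j$ be a probability measure on the real points of $X_j$ that is absolutely continuous with respect to $\sigma$ and $\ee_j$-concentrated with respect to some $u_j$, where $\ee_j\to0$. Then, after passing to a subsequence, there are finite morphisms $f_j:X_j\to\PP^n$, defined over $\R$ and all of the same degree, such that $(f_j)_*\mu_j$ converges weakly to a probability measure on $\RP^n$ for which every proper algebraic subset of $\PP^n$ is null.
\end{lem}

\begin{proof}
By Proposition~\ref{KMM}, we may assume that $V$ and $N+1=\dim H^0(X_j,-mK_{X_j})$ are independent of $j$. Choose a basis $s_0,\dots,s_N$ of the sections of $-mK_{X_j}$ defined over $\R$. If these are represented by $h_0,\dots,h_N$ in real coordinates, then
$$Y=e^{-m(\phi_0+u_j)}(h_0,\dots,h_N)\in\R^{N+1}$$
is well defined on the real points up to sign. Make a Borel choice of sign and let $\Lambda_j=Y_*\mu_j$. If $P$ is a complex homogeneous polynomial of degree $d\ge1$, then $|P(Y)|=|P(s_0,\dots,s_N)|_{u_j}$. Applying \eqref{defconc} to $\xi=(dm)^{-1}\log|P(s_0,\dots,s_N)|_0$, we get
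\begin{equation}\label{remez}
\Lambda_j\{|P|\le\theta a\}\le2\,\theta^{\beta(\Lambda_j\{|P|\ge a\}-\ee_j)/(dm)}
\end{equation}
for $a>0$ and $0<\theta<1$. If the section $P(s_0,\dots,s_N)$ is zero, the exponent is negative and \eqref{remez} holds trivially.

We first normalize the basis. Let $B$ be the set of real linear forms $l$ with $\Lambda_j\{|l|\le1\}\ge1/2$. It contains a neighborhood of the origin. It is bounded, since otherwise a limit of normalized elements of $B$ would be a nonzero form vanishing on a set of measure at least $1/2$, whereas a nonzero section vanishes only on a $\mu_j$-null set. Choose $N+1$ elements of $B$ whose determinant is, in absolute value, at least half the supremum over all such choices, and take them as the new coordinates $y_0,\dots,y_N$. By Cramer's rule, the coefficients of any element of $B$ are then at most $2$ in absolute value. Thus
\begin{equation}\label{normal}
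\Lambda_j\{|y_i|\le1\}\ge\frac12\quad{\text{and}}\quad\Lambda_j\{|c\cdot y|>1\}>\frac12
\end{equation}
for each $i$ and each $c\in\R^{N+1}$ with $\max_i|c_i|>2$.

For $R>1$, the first inequality in \eqref{normal}, together with \eqref{remez} for $P=y_i$, $a=R$, and $\theta=1/R$, yields
$$\Lambda_j\{|y_i|\ge R\}\le\ee_j+\frac{m\log4}{\beta\log R}.$$
Since $\ee_j\to0$, the sequence $(\Lambda_j)$ is tight, and we may assume that it converges weakly to a probability measure $\Lambda$ on $\R^{N+1}$. Measures of open sets are lower semicontinuous under weak convergence, so \eqref{remez} implies that
$$\Lambda\{|P|<\theta a\}\le2\,\theta^{\beta\Lambda\{|P|>a\}/(dm)}.$$
Letting $\theta\to0$, we see that either $P=0$ almost everywhere or $P\neq0$ almost everywhere. In the second case we can choose $a$ with $\Lambda\{|P|>a\}\ge1/2$, and then
\begin{equation}\label{smallball}
\Lambda\{|P|<r\}=O\bigl(r^{\beta/(2dm)}\bigr)\quad{\text{as }}r\to0.
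\end{equation}
By \eqref{normal}, every nonzero real linear form falls under the second case. In particular, $\Lambda\{0\}=0$.

The dichotomy shows that the homogeneous polynomials vanishing almost everywhere generate a prime ideal. This ideal is invariant under conjugation, so it defines an irreducible variety $Z\subset\PP^N$ over $\R$. The image of $\Lambda$ in $\RP^N$ is carried by $Z$, and proper subvarieties of $Z$ are null for it. It is therefore carried by the set $Z'$ of nonsingular real points of $Z$, which is a real analytic manifold of dimension $k=\dim Z$.

We claim that $k\ge n$. Suppose that $k\le n-1$. Fix $R$ with $\Lambda\{|y|\le R\}>0$, and let $\Lambda'$ be the image in $Z'$ of the restriction of $\Lambda$ to this ball. By the differentiation theorem for measures, there are $x\in Z'$ and $c>0$ such that the ball $B_r$ in $Z'$ with center $x$ and radius $r$ satisfies $\Lambda'(B_r)\ge cr^k$ for all small $r$. A function of $k$ variables has at most $q^k\le q^{n-1}$ Taylor coefficients of order less than $q$. By \eqref{choicem}, there is therefore a nonzero real linear form $l$ whose restriction to $Z'$, in an affine chart, vanishes to order at least $q$ at $x$. It follows that $|l(y)|<Cr^q$, for some constant $C$, whenever $|y|\le R$ and $y$ represents a point of $B_r$. Now \eqref{smallball} gives
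$$cr^k\le\Lambda\{|l|<Cr^q\}=O\bigl(r^{q\beta/(2m)}\bigr)=O(r^n),$$
which is false for small $r$. This proves the claim.

By the claim, some $n+1$ of the coordinates, say $y_0,\dots,y_n$, are algebraically independent on the cone over $Z$. Hence every nonzero homogeneous polynomial in $y_0,\dots,y_n$ is nonzero $\Lambda$-almost everywhere. Let $A$ be the projection onto these coordinates. The sections embed $X_j$ in $\PP^N$, and the linear maps $\C^{N+1}\to\C^{n+1}$ whose projectivized kernel misses $X_j$ form a nonempty Zariski open set. We can thus choose real maps $A_j$ with this property such that $A_j\to A$. The induced morphism $f_j:X_j\to\PP^n$ pulls ${\mathcal O}(1)$ back to $-mK_{X_j}$, so it is finite of degree $m^nV$. Finally, $(A_j)_*\Lambda_j\to A_*\Lambda$ weakly and $A_*\Lambda$ has no atom at the origin. Therefore $(f_j)_*\mu_j$ converges to the image of $A_*\Lambda$ in $\RP^n$, which has the stated property.
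\end{proof}

On $\PP^n$ we always use the Fubini-Study weight $\phi_1=\frac{n+1}{2}\log(1+|z|^2)$, and write $\omega_1$, $\nu_1$, and $\sigma_1$ for the associated form and measures.

\begin{lem}\label{push}
Let $f:X\to\PP^n$ be a finite morphism of degree $D$ defined over $\R$, and let $v\in\cP$. There is a $D\omega_1$-psh function $\psi$ with $\sup\psi=0$ such that
$$f_*(e^{-v}\sigma)\le C\left(\int_Xe^{-2v}\,d\nu\right)^{1/2}e^{-\psi}\sigma_1,$$
where $C$ depends only on $n$ and $D$.
\end{lem}

\begin{proof}
The expression
$$g=\phi_0+v+\log|\det f'|-\phi_1\circ f$$
does not depend on the local coordinates. It defines a function on $X$ that is bounded above, and $g+\phi_1\circ f$ is locally psh. Off the ramification divisor,
\begin{equation}\label{jac}
e^{-2v}\nu=e^{-2g}f^*\nu_1\quad{\text{and}}\quad e^{-v}\sigma=e^{-g}f^*\sigma_1.
\end{equation}
Off the branch divisor, let $g_1,\dots,g_D$ be the compositions of $g$ with the local inverses of $f$. Each is $\omega_1$-psh. The functions
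$$\chi_1=\sum_{i=1}^Dg_i\quad{\text{and}}\quad\chi_2=\max_{1\le k\le D}\sum_{i\neq k}g_i$$
are well defined, $D\omega_1$-psh, and bounded above, so they extend to $D\omega_1$-psh functions on $\PP^n$. Let $F=\max_ie^{-g_i}=e^{\chi_2-\chi_1}$. Since divisors are null sets, \eqref{jac} implies that
\begin{equation}\label{two}
\int_{\PP^n}F^2\,d\nu_1\le\int_Xe^{-2v}\,d\nu\quad{\text{and}}\quad f_*(e^{-v}\sigma)\le DF\sigma_1.
\end{equation}
The supremum of $\chi_2$ exceeds its $\nu_1$-mean by at most a constant depending on $n$ and $D$, and the supremum of $\chi_1$ is at least its mean. Hence, by Jensen's inequality,
$$\sup\chi_2-\sup\chi_1\le\frac12\log\int_{\PP^n}F^2\,d\nu_1+C(n,D).$$
With $\psi=\chi_1-\sup\chi_1$, we have $F\le e^{\sup\chi_2-\sup\chi_1}e^{-\psi}$, and the result follows from \eqref{two}.
\end{proof}

\begin{thm}\label{volumes}
There are $\ee\in(0,1/2]$ and $C>0$, depending only on $n$, with the following property. Let $X$ be a real Fano manifold of dimension $n$ and let $u,v\in\cP$. If the probability measure proportional to $e^{-v}\sigma$ is $\ee$-concentrated with respect to $u$, then
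$$\int_{X_{\R}}e^{-v}\,d\sigma\le C\left(\int_Xe^{-2v}\,d\nu\right)^{1/2}.$$
\end{thm}

\begin{proof}
If not, there are manifolds $X_j$, reference metrics, and potentials $u_j$ and $v_j$, such that the probability measure $\mu_j$ proportional to $e^{-v_j}\sigma$ is $(1/j)$-concentrated with respect to $u_j$ and
$$R_j=\left(\int e^{-2v_j}\,d\nu\right)^{-1/2}\int e^{-v_j}\,d\sigma\to\infty.$$
Pass to the subsequence in Lemma~\ref{maps}, let $f_j$ be the morphisms provided there, let $D$ be their degree, and let $\lambda$ be the limit of $(f_j)_*\mu_j$. By Lemma~\ref{push},
\begin{equation}\label{dom}
R_j\,(f_j)_*\mu_j\le C(n,D)\,e^{-\psi_j}\sigma_1,
\end{equation}
where $\psi_j$ is $D\omega_1$-psh with supremum zero. We may assume that $\psi_j$ converges in $L^1$ to a $D\omega_1$-psh function $\psi$.

By Siu's theorem, $\{x:\ell(\psi,x)\ge\alpha\}$ is a proper algebraic subset of $\PP^n$ and so is $\lambda$-null. Consequently there is a point $x\in\RP^n$ in the support of $\lambda$ with $\ell(\psi,x)<\alpha$. Lemma~\ref{skoda}, applied to $\psi_j+D\phi_1$, gives an open neighborhood $U$ of $x$ in $\RP^n$ with $\limsup_j\int_Ue^{-\psi_j}\,d\sigma_1<\infty$. On the other hand, $\liminf_j((f_j)_*\mu_j)(U)\ge\lambda(U)>0$. Evaluating \eqref{dom} on $U$, we conclude that $(R_j)$ is bounded, a contradiction.
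\end{proof}

\section{The real Moser-Trudinger inequality}\label{real}

\begin{thm}\label{main}
For each $n\ge1$ there is a constant $C_n$ such that every real Fano manifold $X$ of dimension $n$ satisfies
$$\sup_{\cP}\FR\le\sup_{\cP}\FC+C_n.$$
In particular, if $X$ is K-semistable as a complex manifold, there is a $C$ such that \eqref{rMT} holds for all $u\in\cP$.
\end{thm}

\begin{proof}
Let $\rho\in\cP$. Take $\ee$ from Theorem~\ref{volumes}, and let $u$ and $v=\gamma u+(1-\gamma)\rho$ be as in Lemma~\ref{conc}. Put $E'=\gamma E(u)+(1-\gamma)E(\rho)$. By \eqref{gain} and Theorem~\ref{volumes},
\begin{equation}\label{key}
\FR(\rho)\le E'+\frac12\log\int_Xe^{-2v}\,d\nu+C_n.
\end{equation}
The concavity of $E$ gives $E'\le E(v)$, so $\FR(\rho)\le\FC(v)+C_n$. This proves the first statement, and the second follows from Proposition~\ref{Li}.
\end{proof}

Suppose now that $X$ is defined over $\Q$, and fix a flat projective model of $(X,-K_X)$ over $\Z$. The {\em height} $h(u)$ of the model is the top arithmetic self-intersection number of its line bundle, equipped with the metric of weight $\phi_0+u$. We only need the formula
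$$h(u)=h(0)+(n+1)V\,E(u),$$
which we also take as the definition of $h(u)$ when $u\in\cP$ is not smooth or not invariant under conjugation; see \cite{AB}. Let $h_{\C}$ be the supremum of $h(u)$ subject to $\int_Xe^{-2u}\,d\nu=1$, and let $h_{\R}$ be its supremum subject to $\int_{X_{\R}}e^{-u}\,d\sigma=1$.

\begin{cor}\label{height}
There is a $C_n'$, depending only on $n$, such that $h_{\R}\le h_{\C}+C_n'$ for every such model. If $X$ is K-semistable, then $h_{\R}<\infty$.
\end{cor}

\begin{proof}
We have $h_{\C}=h(0)+(n+1)V\sup\FC$ and $h_{\R}=h(0)+(n+1)V\sup\FR$. Apply Theorem~\ref{main}, and recall from Proposition~\ref{KMM} that $V$ is bounded in terms of $n$.
\end{proof}

Thus in any class of smooth Fano varieties for which the conjecture in \cite{AB} holds, $h_{\R}$ is bounded in terms of the dimension alone.

We say that $\FC$ is {\em coercive} if there are $\delta\in(0,1]$ and $C$ such that $\FC(u)\le\delta(E(u)-\sup_Xu)+C$ for all $u\in\cP$, and similarly for $\FR$. By \cite{PSSW, Tia}, $\FC$ is coercive if $X$ has a K\"ahler-Einstein metric and no nonzero holomorphic vector field.

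\begin{cor}\label{coercive}
If $\FC$ is coercive, then so is $\FR$.
\end{cor}

\begin{proof}
Neither side of \eqref{key} changes when constants are added to $u$ and $\rho$, so we may assume that both have supremum zero. Then the mean of $v$, and hence $\sup_Xv$, is bounded below independently of $\rho$. By hypothesis and the concavity of $E$,
$$\frac12\log\int_Xe^{-2v}\,d\nu\le-(1-\delta)E(v)+C'\le-(1-\delta)E'+C'.$$
Since $E(u)\le0$, \eqref{key} yields $\FR(\rho)\le\delta(1-\gamma)E(\rho)+C'+C_n$.
\end{proof}

The assumption of K-semistability cannot be removed from the second statement in Theorem~\ref{main}.

\begin{ex}\label{unstable}
{\rm Let $X$ be the blowup of $\PP^2$ at the origin of the affine plane, and let $g_t$, $t\in\R$, be the real automorphism induced by $z\mapsto e^tz$. Let $\phi_0+u_t$ be the weight of the pullback of the reference metric by $g_t$. Then $\int e^{-u_t}\,d\sigma$ is independent of $t$. However, $E(u_t)$ is linear in $t$, and its slope is a nonzero multiple of the Futaki invariant \cite{Fut} of the generating vector field, which is well known not to vanish. Hence $\FR$ is not bounded above.\qed}
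\end{ex}

\section{The sharp inequality for projective space}\label{proj}

Let $\lambda_n$ be the probability measure on $\R^n$ with density proportional to $(1+|x|^2)^{-(n+1)/2}$. This is the normalization of $\sigma_1$, viewed in an affine chart. For $n,d\ge0$, let
$$N_{n,d}=\binom{n+d}{n},\quad\kappa_{n,d}=1+\frac{2d}{n+1},\quad{\text{and}}\quad W_{n,d}(x)=(1+|x|^2)^{-d-(n+1)/2},$$
and put $N_{n,-1}=0$. A bounded continuous function $f$ on $\R^n$ defines a quadratic form $P\mapsto\int P^2e^fW_{n,d}\,dx$ on the $N_{n,d}$-dimensional space of real polynomials of degree at most $d$. Let $\Delta_{n,d}(f)$ be the logarithm of its determinant in a basis that is orthonormal for $f=0$. Here $\R^0$ is a point of mass one, so $\Delta_{0,d}(f)=f$.

Fix $n\ge1$ and $d\ge0$, and write $N=N_{n,d}$ and $\kappa=\kappa_{n,d}$. Let $w(t)=(1+t^2)^{-d-(n+1)/2}$, and let $p$ be the probability density on $\R$ proportional to $(1+t^2)^{-(n+1)/2}$. Note that $w$ is a multiple of $p^{\kappa}$. In the coordinates $(y,t)\in\R^{n-1}\times\R$ given by
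$$x=(y,rt),\quad r=(1+|y|^2)^{1/2},$$
the measure $\lambda_n$ is the product of $\lambda_{n-1}$ and $p(t)\,dt$.

Let $\pi_0,\dots,\pi_d$ be the orthonormal polynomials for $w$. Since $\pi_k$ has the parity of $k$, the function $r^k\pi_k(t)$ is a polynomial in $x$ of degree $k$. As $W_{n,d}\,dx=r^{-2k}W_{n-1,d-k}(y)w(t)\,dy\,dt$, the polynomials
\begin{equation}\label{basis}
A(y)\,r^k\pi_k(t),\quad k=0,\dots,d,
\end{equation}
form an orthonormal basis for $W_{n,d}$ when $A$ runs through an orthonormal basis for $W_{n-1,d-k}$ of the polynomials of degree at most $d-k$. After homogenization, the inner product defined by $W_{n,d}$ is $O(n+1)$-invariant. Hence the sum of the squares of an orthonormal basis, multiplied by $W_{n,d}\,dx$, is $N\lambda_n$. Using this fact in dimensions $n$ and $n-1$, we obtain from \eqref{basis} the identity
\begin{equation}\label{density}
\sum_{k=0}^dN_{n-1,d-k}\,\pi_k^2\,w=Np.
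\end{equation}

For a bounded continuous function $f$ on $\R$ and $0\le k\le d$, let $G_k(f)$ be the logarithm of the determinant of $\left(\int\pi_i\pi_le^fw\,dt\right)_{0\le i,l\le k}$, and put $G_{-1}=0$. Let $c_k=N_{n-1,d-k}-N_{n-1,d-k-1}$, and note that $c_k\ge0$.

\begin{lem}\label{line}
If $g$ is a probability density on $\R$, and $f$ and $\log(g/p)$ are bounded and continuous, then
$$\sum_{k=0}^dc_kG_k(f)\ge N\left(\int fg\,dt-\kappa\int g\log\frac gp\,dt\right).$$
\end{lem}

\begin{proof}
Let ${\mathbb E}_k$ denote expectation with respect to the probability density on $\R^{k+1}$ proportional to $\prod_{i<l}(t_i-t_l)^2\prod_iw(t_i)$. By Heine's formula, $G_k(f)=\log{\mathbb E}_k\exp\sum_if(t_i)$. Moreover, ${\mathbb E}_k\sum_i\zeta(t_i)=\int\zeta\sum_{l\le k}\pi_l^2w\,dt$ for bounded $\zeta$, so \eqref{density} gives
\begin{equation}\label{onepoint}
\sum_{k=0}^dc_k\,{\mathbb E}_k\sum_i\zeta(t_i)=N\int\zeta p\,dt.
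\end{equation}
Define a finite measure $b$ on $\R$ by
$$\int\zeta\,db=\sum_{k=0}^dc_k\,{\mathbb E}_k\Biggl(\sum_i\zeta(t_i)+\sum_{i\neq l}\frac{1}{t_i-t_l}\int_{t_l}^{t_i}\zeta\,dt\Biggr).$$

Let $T$ be an increasing $C^1$ diffeomorphism of $\R$ such that $\log T'$ is bounded. Then $\log(w\circ T/w)$ is also bounded. Substitute $T(t_i)$ for $t_i$ in Heine's integral and apply Jensen's inequality. The logarithm of $(T(t_i)-T(t_l))/(t_i-t_l)$ is at least the mean of $\log T'$ between $t_l$ and $t_i$, so with the help of \eqref{onepoint} we obtain
\begin{equation}\label{transport}
\sum_{k=0}^dc_kG_k(f)\ge\int\log T'\,db+N\int\left(f\circ T+\kappa\log\frac{p\circ T}{p}\right)p\,dt.
\end{equation}

To identify $b$, take $f=0$ and $T(t)=t+s\zeta(t)$, where $\zeta$ is smooth with compact support and $|s|$ is small. The right-hand side of \eqref{transport} is then nonpositive and vanishes at $s=0$, so its derivative there is zero. That is, $\int\zeta'\,db+N\kappa\int\zeta p'\,dt=0$. Thus the finite signed measure $b-N\kappa p\,dt$ has distributional derivative zero, and $b=N\kappa p\,dt$.

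Finally, let $T$ be the increasing map that carries $p\,dt$ to $g\,dt$, so that $T'=p/(g\circ T)$. As $\log(g/p)$ is bounded, comparison of the tails shows that $(1+|T(t)|)/(1+|t|)$ lies between positive constants, and hence that $\log T'$ is bounded. The right-hand side of \eqref{transport} now equals
$$N\int\left(f+\kappa\log\frac pg\right)(T(t))\,p(t)\,dt,$$
and the lemma follows by a change of variables.
\end{proof}

\begin{lem}\label{gram}
Let $n,d\ge0$. If $\mu$ is a probability measure on $\R^n$, and $f$ and $\log(d\mu/d\lambda_n)$ are bounded and continuous, then
$$\Delta_{n,d}(f)\ge N_{n,d}\left(\int f\,d\mu-\kappa_{n,d}H(\mu|\lambda_n)\right).$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $f^y(t)=f(y,rt)$ and $f_k(y)=G_k(f^y)-G_{k-1}(f^y)$. Then $e^{f_k(y)}$ is the minimum of $\int Q^2e^{f^y}w\,dt$ over polynomials $Q$ with $\deg(Q-\pi_k)<k$. In particular, $f_k$ is bounded; it is continuous by dominated convergence.

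Filter the polynomials of degree at most $d$ by their degree in $x_n$. The determinant of a positive definite form is the product of the determinants of the forms induced on the successive quotients. By the minimum property of $f_k$, any polynomial $P$ that differs from $A(y)r^k\pi_k(t)$ by one of degree less than $k$ in $x_n$ satisfies
$$\int P^2e^fW_{n,d}\,dx\ge\int A^2e^{f_k}W_{n-1,d-k}\,dy.$$
Computing determinants in the basis \eqref{basis}, we deduce that $\Delta_{n,d}(f)\ge\sum_k\Delta_{n-1,d-k}(f_k)$.

Let $\mu'$ be the marginal of $\mu$ in $y$. By the inductive hypothesis,
$$\Delta_{n,d}(f)\ge\sum_{k=0}^dN_{n-1,d-k}\left(\int f_k\,d\mu'-\kappa_{n-1,d-k}H(\mu'|\lambda_{n-1})\right).$$
The mean exponent of $x_n$ in the monomials of degree at most $d$ is $d/(n+1)$, from which it follows that $\sum_kN_{n-1,d-k}\,\kappa_{n-1,d-k}=N\kappa$. Summation by parts gives $\sum_kN_{n-1,d-k}f_k(y)=\sum_kc_kG_k(f^y)$. Apply Lemma~\ref{line} to $f^y$ and the conditional density of $t$ given $y$ under $\mu$, and integrate with respect to $\mu'$. The chain rule for relative entropy completes the proof.
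\end{proof}

For $z\in\C^{n+1}$, let $L(z)$ be the sum of the two singular values of the real matrix with columns ${\mathrm{Re}}\,z$ and ${\mathrm{Im}}\,z$. This is a complex norm, the {\em Lie norm}, and it agrees with the Euclidean norm on $\R^{n+1}$. Therefore
$$u_*=(n+1)\log\frac{L(z)}{|z|}$$
is a continuous $\omega_1$-psh function on $\PP^n$ that vanishes on $\RP^n$.

\begin{thm}\label{sharp}
Let $n\ge1$. On $\PP^n$, the functional $\FR$ attains its maximum at $u_*$. In other words, for all $u\in\cP$,
$$\log\int_{\RP^n}e^{-u}\,d\lambda_n\le E(u_*)-E(u),$$
with equality when $u=u_*$.
\end{thm}

\begin{proof}
By decreasing approximation, we may assume that $u$ is continuous. Let $\Pi u$ be the upper semicontinuous regularization of the supremum of all $\omega_1$-psh functions that are at most $u$ on $\RP^n$. Then $\Pi u\ge u$.

We recall why $\Pi0=u_*$. Clearly $\Pi0\ge u_*$. Let $v$ be $\omega_1$-psh with $v\le0$ on $\RP^n$, so that $\Phi(z)=v/(n+1)+\log|z|$ is psh on $\C^{n+1}$. Any point of $\PP^n$ has a representative $z=ae_1+ibe_2$, where $e_1$ and $e_2$ are real and orthonormal, $a\ge b\ge0$, and $L(z)=a+b=1$. The map $\zeta\mapsto((1+\zeta)e_1+i(1-\zeta)e_2)/2$ takes $a-b$ to $z$, and takes the unit circle into unimodular multiples of real unit vectors. By the maximum principle, $\Phi(z)\le0=\log L(z)$, so $v\le u_*$. This also shows that $\Pi u\le u_*+\sup u$, and hence $\Pi u\in\cP$.

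Let $f_d=-2du/(n+1)$. Berman and Boucksom \cite{BB} prove that
\begin{equation}\label{BBlimit}
\lim_{d\to\infty}\frac{n+1}{2dN_{n,d}}\,\Delta_{n,d}(f_d)=E(\Pi0)-E(\Pi u),
\end{equation}
provided that $\lambda_n$ has the Bernstein-Markov property for the two weights concerned. This means that the ratio of the weighted supremum norm on $\RP^n$ to the weighted $L^2(\lambda_n)$ norm, for forms of degree $d$, is at most $e^{o(d)}$. It holds for every continuous weight, since $\RP^n$ can be covered by finitely many affine cubes on which the weight has arbitrarily small oscillation, and on a fixed cube the ratio of the unweighted norms grows polynomially in $d$.

Let $\mu$ be the probability measure proportional to $e^{-u}\lambda_n$. By Lemma~\ref{gram},
$$\frac{n+1}{2dN_{n,d}}\,\Delta_{n,d}(f_d)\ge-\int u\,d\mu-\left(1+\frac{n+1}{2d}\right)H(\mu|\lambda_n).$$
As $d\to\infty$, the right-hand side tends to $\log\int e^{-u}\,d\lambda_n$. By \eqref{BBlimit}, the left-hand side tends to $E(u_*)-E(\Pi u)$, which is at most $E(u_*)-E(u)$.
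\end{proof}

\section{Open problems}\label{problems}

\begin{prob}\label{prob1}
Is $h_{\R}$ largest for projective space over $\Z$, among K-semistable arithmetic Fano varieties of a given dimension?
\end{prob}

Theorem~\ref{sharp} identifies the value that would be the maximum. The constant in Corollary~\ref{height} comes from a compactness argument, and we have no explicit bound for it.

\begin{prob}\label{prob2}
Is there an algebraic condition on a real Fano manifold that is equivalent to \eqref{rMT}?
\end{prob}

Theorem~\ref{main} shows that K-semistability is sufficient, and Example~\ref{unstable} that some condition is needed.

\begin{prob}\label{prob3}
If $X$ has a K\"ahler-Einstein metric, does $\FR$ attain its supremum, and is the maximizing metric unique up to scaling and real automorphisms?
\end{prob}

\end{document}
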